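\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[most]{tcolorbox}

\newtcolorbox{problembox}[1]{colframe=black!10!white,colback=white,arc=0mm,
  coltitle=black,fonttitle=\bfseries,center title,title=#1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dx}{\,\mathrm{d}\mathbf{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
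\newcommand{\bL}{\mathbf{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\uext}{\mathbf{U}^{\mathrm{ext}}}
\newcommand{\vU}{\vec{\mathbf{U}}}
\newcommand{\vV}{\vec{\mathbf{V}}}
\newcommand{\vW}{\vec{\mathbf{W}}}
\newcommand{\vZ}{\vec{\mathbf{Z}}}
\newcommand{\vp}{\vec{\mathbf{p}}}
\newcommand{\va}{\vec{\mathbf{a}}}
\newcommand{\vz}{\vec{\bm{\zeta}}}
\newcommand{\TD}{\mathcal{T}_D}
\newcommand{\TN}{\mathcal{T}_N}
\newcommand{\HD}{\mathcal{H}_D}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\SL}{\mathcal{SL}_{\kappa}}
\newcommand{\DL}{\mathcal{DL}_{\kappa}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}_{\kappa}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[T-Coercivity of the Hodge--Helmholtz Coupling]
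{A Short Proof of T-Coercivity for the Symmetric Coupling of
Hodge--Helmholtz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Schulz and Hiptmair: the symmetric
coupling of the mixed Hodge--Helmholtz or Hodge--Laplace problem with
first-kind boundary integral equations satisfies a generalized G{\aa}rding
inequality (T-coercivity). We read the four boundary integral operators as two
traces of one potential. The theorem then follows from Green's formula and from
an elementary lemma on the Dirichlet problem, used once in the scatterer and
once in a surrounding ball. No trace space is decomposed and no boundary
integral operator is bounded from below. The static case needs no separate
treatment, and the scatterer may be a Lipschitz domain of any topology.
\end{abstract}

\maketitle

\section{Introduction}

Let a penetrable scatterer fill a bounded Lipschitz domain
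$\Omega_s\subset\mathbb{R}^3$ with boundary $\Gamma$, outward unit normal $\bn$
and exterior $\Omega':=\mathbb{R}^3\setminus\overline{\Omega}_s$. Its
permeability and permittivity are complex-valued functions, of which we only
require that
\begin{equation}\label{eq:coeff}
  \mu,\epsilon\in L^\infty(\Omega_s),\qquad
  \mathfrak{Re}\,\mu\geq\mu_{\min}>0,\qquad
  \mathfrak{Re}\,\epsilon\geq\epsilon_{\min}>0.
\end{equation}
In the Lorenz gauge, the vector potential of an electromagnetic field of
frequency $\omega$ obeys a Hodge--Helmholtz equation. In the homogeneous
exterior, the governing operator is
\[
  \mathsf{L}:=\curl\curl-\eta\,\nabla\dv-\kappa^2 .
\]
Physically, $\omega\geq0$, $\eta=\mu_0\epsilon_0^2$ and
$\kappa^2=\mu_0\epsilon_0\omega^2$, where $\mu_0,\epsilon_0>0$ describe the
exterior medium. Our main theorem holds for arbitrary $\eta>0$ and
$\omega,\kappa\in\mathbb{C}$.

Schulz and Hiptmair \cite{SH} study the following problem, in which a current
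$\mathbf{J}$ and jumps $\mathbf{g}_R$, $g_n$, $\bm{\zeta}_t$, $\zeta_D$ are
prescribed and $\gamma_t\bU:=\bn\times(\bU\times\bn)$.

\begin{problembox}{Transmission Problem}
\emph{Volume equations}
\begin{align*}
  \curl(\mu^{-1}\curl\bU)-\epsilon\nabla\dv(\epsilon\bU)-\omega^2\epsilon\,\bU
    &=\mathbf{J}&&\text{in }\Omega_s,\\
  \mathsf{L}\uext&=0&&\text{in }\Omega'.
\end{align*}
\emph{Transmission conditions on $\Gamma$}
\begin{align*}
  \bn\times\mu^{-1}\curl\bU-\bn\times\curl\uext&=\mathbf{g}_R,&
  \bn\cdot(\epsilon\bU-\uext)&=g_n,\\
  \dv(\epsilon\bU)-\eta\dv\uext&=\zeta_D,&
  \gamma_t\bU-\gamma_t\uext&=\bm{\zeta}_t.
\end{align*}
At infinity, $\uext$ radiates ($\omega>0$) or decays ($\omega=0$).
\end{problembox}

They apply Costabel's symmetric coupling \cite{Cos87} to a mixed formulation in
$\Omega_s$ and the boundary integral equations of Claeys and Hiptmair
\cite{CH}. Their main theorem \cite[Thm.~5.6]{SH} says that the resulting
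operator $\GG$ is T-coercive up to a compact perturbation, hence Fredholm of
index~$0$.

Their proof extends Hiptmair's analysis of the Maxwell coupling \cite{Hip03},
on which recent work still relies \cite{NLC}. Both the volume space and the
trace space are split, and two isomorphisms depending on four parameters are
built on the splittings. Three coercivity estimates deal with the diagonal
blocks of $\GG$. The off-diagonal blocks are expanded term by term, and the
parameters are tuned so that their non-compact parts cancel. We know of no other
proof. The companion paper \cite{SHres} determines the kernel of $\GG$, while
\cite{SHK} gives a structural account of first-kind boundary integral operators
as Hodge--Dirac and Hodge--Laplace operators of a trace complex.

\subsection{Our contributions}
We prove the theorem without separating $\GG$ into blocks; see
Theorem~\ref{thm:main}. The unknowns generate a single potential $\bW$. The
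second row of $\GG$ is, up to sign, the interior Dirichlet trace of $\bW$, so it
controls $\bW$ inside $\Omega_s$. Adding the volume unknown to $\bW$ removes the
jump across $\Gamma$, and the first row controls this sum as the solution of a
Dirichlet problem in a ball. Both steps use the same statement,
Lemma~\ref{lem:dirichlet}, which comes from Rellich's theorem and three test
functions. The index is zero by symmetry.

No result of \cite{SH} is used. The argument is indebted to the following
earlier ideas:
\begin{itemize}
\item[$\triangleright$] studying integral equations through their potentials on
  both sides of $\Gamma$, as in Costabel \cite{Cos88} and, for couplings, in
  Laliena and Sayas \cite{LS};
\item[$\triangleright$] the uniqueness proofs \cite[Lem.~6.1]{Hip03},
  \cite[Prop.~3.1]{SH} and \cite{SHres}, which pass through an interior
  Dirichlet problem and then a transmission problem; we follow that route with
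  singular sequences in the sense of Weyl and Wolf \cite{Wolf} in place of exact
  solutions;
\item[$\triangleright$] the test functions of Arnold, Falk and Winther for the
  mixed Hodge--Laplacian \cite{AFW}, and the construction of regular
  decompositions through extension by zero \cite{PZ}.
\end{itemize}

\begin{remark}
In \cite{SH}, the first and second Betti numbers of $\Omega_s$ are assumed to
vanish, and signs are imposed on $\mathfrak{Im}\,\mu$,
$\mathfrak{Im}\,\epsilon$, $\mathfrak{Re}\,\kappa^2$ and
$\mathfrak{Im}\,\kappa^2$. Theorem~\ref{thm:main} needs none of these
hypotheses.
\end{remark}

\section{Preliminaries}

All spaces are complex. Duality pairings $\ip{\cdot}{\cdot}$ are bilinear,
primes denote dual spaces and dual operators, and $\wto$ is weak convergence. We
fix an open ball $B\supset\overline{\Omega}_s$ and put
$\Omega_B:=B\setminus\overline{\Omega}_s$. For
$\Omega\in\{\Omega_s,\Omega_B,B\}$ we use the Hilbert spaces
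\begin{align*}
  \VV(\Omega)&:=\bH(\curl,\Omega)\times H^1(\Omega),\qquad
  \VV_0(\Omega):=\bH_0(\curl,\Omega)\times H^1_0(\Omega),\\
  \bX(\Delta,\Omega)&:=\{\bW\in\bL^2(\Omega)\mid
     \curl\bW\in\bH(\curl,\Omega),\ \dv\bW\in H^1(\Omega)\},
\end{align*}
where the subscript $0$ indicates the closure of the test functions. Elements of
$\VV(\Omega)$ are written $\vU=(\bU,P)$ and $\vV=(\bV,Q)$.

A bilinear form on $\VV(\Omega)$ will be called \emph{admissible} if it reads
\begin{equation}\label{eq:admissible}
  \fa(\vU,\vV)=\int_\Omega\alpha\curl\bU\cdot\curl\bV
  +\beta\,(\nabla P\cdot\bV+\bU\cdot\nabla Q)-c\,\bU\cdot\bV-d\,PQ\dx
\end{equation}
with $\alpha,\beta,c,d\in L^\infty(\Omega)$ and with $\mathfrak{Re}\,\alpha$ and
$\mathfrak{Re}\,\beta$ uniformly positive. Such forms are bounded and symmetric.
We need two examples:
\begin{align*}
  \fb\ \text{ on }\VV(\Omega_s)&:\quad
    (\alpha,\beta,c,d)=(\mu^{-1},\epsilon,\omega^2\epsilon,1),\\
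  \fe_\Omega\ \text{ on }\VV(\Omega)&:\quad
    (\alpha,\beta,c,d)=(1,1,\kappa^2,\eta^{-1}).
\end{align*}
The first is admissible because
$\mathfrak{Re}(\mu^{-1})\geq\mu_{\min}/\|\mu\|_{L^\infty}^2$.

\subsection{Trace spaces}
We recall the standard trace theory on Lipschitz domains; see
\cite[Ch.~I, \S2]{GR} and \cite[Thm.~4.1, Lem.~5.6]{BCS}. The spaces
\begin{align*}
  \HD(\partial\Omega)&:=\bH^{-1/2}(\mathrm{curl}_\Gamma,\partial\Omega)
     \times H^{1/2}(\partial\Omega),\\
  \HN(\partial\Omega)&:=\bH^{-1/2}(\mathrm{div}_\Gamma,\partial\Omega)
     \times H^{-1/2}(\partial\Omega)
\end{align*}
are dual to each other under the extension of the $L^2$ pairing. We omit the
boundary from the notation when it is $\Gamma$. With $\gamma$ the restriction to
the boundary, the trace
\[
  \tr:\VV(\Omega)\to\HD(\partial\Omega),\qquad
  \tr\vU:=(\gamma_t\bU,-\gamma P),
\]
is bounded, has kernel $\VV_0(\Omega)$ and has a bounded right inverse, called a
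lifting. Elements of $\VV(\Omega_s)$ and $\VV(\Omega_B)$ with equal traces on
$\Gamma$ join to form an element of $\VV(B)$.

To $\bW\in\bX(\Delta,\Omega)$ we attach the pair
$\vW:=(\bW,-\eta\dv\bW)\in\VV(\Omega)$ and the bounded traces
\[
  \TD\bW:=\tr\vW\in\HD(\partial\Omega),\qquad
  \TN\bW:=(\bn\times\curl\bW,\ \bn\cdot\bW)\in\HN(\partial\Omega).
\]
If $\bn$ points out of $\Omega$, Green's formulas for $\curl$ and $\dv$ read
\begin{align*}
  \int_\Omega\curl\bW\cdot\curl\bV-\curl\curl\bW\cdot\bV\dx
    &=-\ip{\bn\times\curl\bW}{\gamma_t\bV},\\
  \int_\Omega\bW\cdot\nabla Q+(\dv\bW)\,Q\dx&=\ip{\bn\cdot\bW}{\gamma Q}.
\end{align*}
Their sum is
\begin{equation}\label{eq:green}
  \fe_\Omega(\vW,\vV)=\int_\Omega\mathsf{L}\bW\cdot\bV\dx
  -\ip{\TN\bW}{\tr\vV}_{\partial\Omega},\qquad\vV\in\VV(\Omega).
\end{equation}
On $\Gamma$ we always let $\bn$ point out of $\Omega_s$, and we mark traces from
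$\Omega_s$ and from $\Omega_B$ by $-$ and $+$. For solutions of
$\mathsf{L}\bW=0$, formula \eqref{eq:green} becomes
\begin{subequations}
\begin{align}
  \fe_{\Omega_s}(\vW,\vV)&=-\ip{\TN^-\bW}{\tr^-\vV},\label{eq:greenin}\\
  \fe_{\Omega_B}(\vW,\vV)&=\ip{\TN^+\bW}{\tr^+\vV}
     -\ip{\TN\bW}{\tr\vV}_{\partial B}.\label{eq:greenout}
\end{align}
\end{subequations}

\subsection{Boundary potentials}
Let $G_\nu(\mathbf{x}):=e^{i\nu|\mathbf{x}|}/(4\pi|\mathbf{x}|)$ and
$\tilde\kappa:=\kappa/\sqrt\eta$. The operator $\mathsf{L}$ has the fundamental
solution $\bG_\kappa:=G_\kappa\id+\nabla^2\tilde G_\kappa$, where
\[
  \tilde G_\kappa:=\frac{G_\kappa-G_{\tilde\kappa}}{\kappa^2}
  \quad(\kappa\neq0),\qquad
  \tilde G_0(\mathbf{x}):=\frac{(\eta^{-1}-1)\,|\mathbf{x}|}{8\pi}.
\]
The static kernel $\bG_0$ is the limit of $\bG_\kappa$ as $\kappa\to0$. For
$\vp=(\mathbf{p},q)\in\HN$ and $\vz=(\bm{\zeta},\xi)\in\HD$, viewed as
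distributions carried by $\Gamma$, the layer potentials of \cite{CH,SH} are
\begin{align*}
  \SL\vp&:=-\bG_\kappa*\TD'\vp
     =-\bG_\kappa*\mathbf{p}+\nabla G_{\tilde\kappa}*q,\\
  \DL\vz&:=\bG_\kappa*\TN'\vz
     =\curl\big(G_\kappa*(\bm{\zeta}\times\bn)\big)+\bG_\kappa*(\xi\bn).
\end{align*}
We use three of their properties.
\begin{itemize}
\item[(P1)] Both are bounded operators into $\bX(\Delta,\Omega_s)$ and
  $\bX(\Delta,\Omega_B)$, and their values solve $\mathsf{L}\bW=0$ off $\Gamma$.
\item[(P2)] With $[\mathcal{T}]:=\mathcal{T}^--\mathcal{T}^+$, they satisfy
  \[
    [\TD]\SL=0,\quad[\TN]\SL=\id,\quad[\TD]\DL=\id,\quad[\TN]\DL=0.
  \]
\item[(P3)] Their traces $\TD$ and $\TN$ on $\partial B$ are compact operators
  of the densities.
\end{itemize}
Properties (P1) and (P2) are the mapping properties and jump relations of
\cite[Sec.~5, Thm.~5.1]{CH}, which are needed just to set up the coupled
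problem. Since sign conventions vary, Appendix~\ref{app} verifies them for all
$\kappa$ and $\eta$. As for (P3), the kernel is smooth away from the origin, so
the potentials are bounded operators into $C^k$ of a closed shell around
$\partial B$ for every $k$, and the Arzel\`a--Ascoli theorem applies.

\subsection{Integral operators}
With $\{\mathcal{T}\}:=\frac12(\mathcal{T}^-+\mathcal{T}^+)$, the four boundary
integral operators are
\begin{align*}
  \mathbb{A}^{DD}_\kappa&:=\{\TD\}\DL,&\mathbb{A}^{ND}_\kappa&:=\{\TD\}\SL,\\
  \mathbb{A}^{DN}_\kappa&:=\{\TN\}\DL,&\mathbb{A}^{NN}_\kappa&:=\{\TN\}\SL.
\end{align*}
Since $\mathcal{T}^\mp=\{\mathcal{T}\}\pm\frac12[\mathcal{T}]$, property (P2)
shows that $\bW=-\SL\vp-\DL\vz$ has the one-sided traces
\begin{equation}\label{eq:onesided}
\begin{aligned}
  \TN^+\bW&=\big(\tfrac12\id-\mathbb{A}^{NN}_\kappa\big)\vp
     -\mathbb{A}^{DN}_\kappa\vz,\\
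  -\TD^-\bW&=\big(\tfrac12\id+\mathbb{A}^{DD}_\kappa\big)\vz
     +\mathbb{A}^{ND}_\kappa\vp.
\end{aligned}
\end{equation}

\section{Coupled problem}

The unknowns in \cite[Sec.~3]{SH} are $\bU$, $P=-\dv(\epsilon\bU)$ and
$\vp=\TN^+\uext$. They are sought in the Hilbert space
$\HH:=\VV(\Omega_s)\times\HN$, whose elements we write as $u=(\vU,\vp)$ and
$v=(\vV,\va)$. The volume contribution is
\begin{multline*}
  \mathfrak{B}_\kappa(\vU,\vV):=\int_{\Omega_s}\mu^{-1}\curl\bU\cdot\curl\bV
  +\epsilon\nabla P\cdot\bV-\omega^2\epsilon\,\bU\cdot\bV\dx\\
  +\int_{\Omega_s}PQ-\epsilon\,\bU\cdot\nabla Q\dx .
\end{multline*}

\begin{problembox}{Symmetrically Coupled Problem}
Given $\ell\in\HH'$, find $u\in\HH$ with $\GG u=\ell$, where
$\GG:\HH\to\HH'$ is defined by
\begin{equation}\label{eq:G}
\begin{aligned}
  \ip{\GG u}{v}:={}&\mathfrak{B}_\kappa(\vU,\vV)\\
  &+\big\langle\big(\tfrac12\id-\mathbb{A}^{NN}_\kappa\big)\vp
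    -\mathbb{A}^{DN}_\kappa\tr^-\vU,\ (\gamma_t^-\bV,\gamma^-Q)\big\rangle\\
  &+\big\langle\va,\ \big(\tfrac12\id+\mathbb{A}^{DD}_\kappa\big)\tr^-\vU
    +\mathbb{A}^{ND}_\kappa\vp\big\rangle .
\end{aligned}
\end{equation}
\end{problembox}

This is the block operator $\GG$ of \cite[Sec.~5]{SH}. The data of the
transmission problem enter only through $\ell$.

We now rewrite \eqref{eq:G}. Associate with $u\in\HH$ the potential
\[
  \bW_u:=-\SL\vp-\DL\tr^-\vU .
\]
By (P2), its jumps are
\begin{equation}\label{eq:jumps}
  \TD^+\bW_u-\TD^-\bW_u=\tr^-\vU,\qquad\TN^+\bW_u-\TN^-\bW_u=\vp.
\end{equation}
Let $\mathsf{J}$ be the isometric involution of $\HH$ that replaces $Q$ by $-Q$,
and put $\fg(u,v):=\ip{\GG u}{\mathsf{J}v}$. The change of sign turns
$\mathfrak{B}_\kappa$ into $\fb$ and $(\gamma_t^-\bV,\gamma^-Q)$ into
$\tr^-\vV$. Hence \eqref{eq:onesided} gives
\begin{equation}\label{eq:key}
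  \fg(u,v)=\fb(\vU,\vV)+\ip{\TN^+\bW_u}{\tr^-\vV}-\ip{\va}{\TD^-\bW_u}.
\end{equation}
The boundary integral operators will not appear again.

\section{Dirichlet problem in the volume}

In this section $\Omega$ is $\Omega_s$ or $B$. The first lemma is a form of the
classical compactness property of $\bH_0(\curl,\Omega)$ \cite{Weber}. We derive
it from Rellich's theorem by the usual extension argument, cf.~\cite{PZ}.

\begin{lemma}\label{lem:gradient}
If $\bU_j\wto0$ in $\bH_0(\curl,\Omega)$, then there is a bounded sequence
$\phi_j$ in $H^1_0(\Omega)$ such that $\bU_j-\nabla\phi_j\to0$ in
$\bL^2(\Omega)$.
\end{lemma}

\begin{proof}
Extend $\bU_j$ by zero to an element of $\bH(\curl,\mathbb{R}^3)$, and let
$\mathbf{A}_j$ be its $\bL^2(\mathbb{R}^3)$-orthogonal projection onto the
divergence-free fields. By Plancherel's theorem,
$\|\mathbf{A}_j\|_{\bH^1}\leq\|\bU_j\|_{\bH(\curl)}$. On a ball
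$B_0\supset\overline\Omega$, the curl-free field $\bU_j-\mathbf{A}_j$ is the
gradient of a unique $\psi_j\in H^1(B_0)$ with mean zero.

Both $\mathbf{A}_j$ and $\psi_j$ depend linearly and continuously on $\bU_j$.
They therefore tend to zero weakly in $H^1(B_0)$, and strongly in $L^2(B_0)$.
Outside $\Omega$ we have $\nabla\psi_j=-\mathbf{A}_j$. Thus $\psi_j\to0$ in
$H^1(B_0\setminus\overline\Omega)$, and so $\gamma\psi_j\to0$ in
$H^{1/2}(\partial\Omega)$. Define $\phi_j$ by subtracting a lifting of
$\gamma\psi_j$ from $\psi_j|_\Omega$.
\end{proof}

The next lemma contains the only positivity argument in the paper.

\begin{lemma}\label{lem:dirichlet}
Let $\fa$ be an admissible form on $\VV(\Omega)$, and suppose that
\[
  \vU_j\wto0\ \text{ in }\VV(\Omega),\qquad
  \tr\vU_j\to0\ \text{ in }\HD(\partial\Omega),\qquad
  \fa(\vU_j,\cdot)\to0\ \text{ in }\VV_0(\Omega)'.
\]
Then $\vU_j\to0$ in $\VV(\Omega)$.
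\end{lemma}

\begin{proof}
The liftings of $\tr\vU_j$ tend to zero in norm. After subtracting them, we may
assume that $\vU_j\in\VV_0(\Omega)$. Rellich's theorem gives $P_j\to0$ in
$L^2(\Omega)$. With $\phi_j$ from Lemma~\ref{lem:gradient}, the three test
sequences $(0,\overline{\phi}_j)$, $(\nabla\overline{P}_j,0)$ and
$(\overline{\bU}_j,0)$ are bounded in $\VV_0(\Omega)$. Insert them in turn into
\eqref{eq:admissible} and take real parts:
\begin{alignat*}{2}
  o(1)&=\fa\big(\vU_j,(0,\overline{\phi}_j)\big)
    =\int_\Omega\beta\,|\bU_j|^2\dx+o(1),
    &\quad&\text{so }\bU_j\to0;\\
  o(1)&=\fa\big(\vU_j,(\nabla\overline{P}_j,0)\big)
    =\int_\Omega\beta\,|\nabla P_j|^2\dx+o(1),
    &&\text{so }\nabla P_j\to0;\\
  o(1)&=\fa\big(\vU_j,(\overline{\bU}_j,0)\big)
    =\int_\Omega\alpha\,|\curl\bU_j|^2\dx+o(1),
    &&\text{so }\curl\bU_j\to0.
\end{alignat*}
The limits are in $\bL^2(\Omega)$. The first line uses $P_j\to0$ and
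$\bU_j-\nabla\phi_j\to0$. The other two use $\bU_j\to0$.
\end{proof}

\section{Well-posedness of the coupled variational problem}

\subsection{Main result}
We say that a bounded operator $\mathsf{M}:\HH\to\HH'$ has property
\eqref{eq:S} if
\begin{equation}\label{eq:S}
  u_j\wto0\ \text{ and }\ \mathsf{M}u_j\to0
  \quad\Longrightarrow\quad u_j\to0.\tag{S}
\end{equation}
Adding a compact operator preserves \eqref{eq:S}, since compact operators map
weakly null sequences to null sequences. We call $\mathsf{M}$ \emph{symmetric}
if $\ip{\mathsf{M}u}{v}=\ip{\mathsf{M}v}{u}$ for all $u,v\in\HH$. The theorem
rests on two facts, proved in Sections~\ref{sec:sequences}
and~\ref{sec:symmetry}.

\begin{proposition}\label{prop:sequences}
The operator $\mathsf{J}'\GG:u\mapsto\fg(u,\cdot)$ has property \eqref{eq:S}.
\end{proposition}

\begin{proposition}\label{prop:symmetry}
There are a bounded symmetric operator $\mathsf{S}$ and a compact operator
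$\mathsf{C}$ such that $\mathsf{J}'\GG=\mathsf{S}+\mathsf{C}$.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $\Omega_s$ be a bounded Lipschitz domain, let $\mu$ and $\epsilon$ satisfy
\eqref{eq:coeff}, and let $\eta>0$ and $\omega,\kappa\in\mathbb{C}$. There are
an isomorphism $\mathbb{X}:\HH\to\HH$, a compact operator
$\mathbb{K}:\HH\to\HH'$ and a constant $C>0$ such that
\[
  \mathfrak{Re}\,\big\langle(\GG+\mathbb{K})u,\mathbb{X}\overline{u}\big\rangle
  \geq C\Big(\|\bU\|^2_{\bH(\curl,\Omega_s)}+\|P\|^2_{H^1(\Omega_s)}
  +\|\vp\|^2_{\HN}\Big)
\]
for all $u=(\vU,\vp)\in\HH$. Moreover, $\GG$ is Fredholm of index $0$.
\end{theorem}

\begin{proof}
Given the propositions, this is standard functional analysis. The operator
$\mathsf{S}$ has property \eqref{eq:S}, so its kernel contains no infinite
orthonormal sequence. Let $e_1,\dots,e_m$ be an orthonormal basis of that
kernel. With the inner product linear in its first argument, set
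\[
  \ip{\mathsf{F}u}{v}:=\sum_{k=1}^m(u,e_k)_\HH\,(v,e_k)_\HH,\qquad
  \mathsf{M}:=\mathsf{S}+\mathsf{F}.
\]
Then $\mathsf{M}$ is symmetric and has property \eqref{eq:S}. If
$\mathsf{M}u=0$, the symmetry of $\mathsf{S}$ gives
$(u,e_k)_\HH=\ip{\mathsf{M}u}{e_k}=0$ for all $k$. Hence $\mathsf{S}u=0$, and so
$u=0$. Thus $\mathsf{M}$ is injective and, being symmetric, has dense range. It
is also bounded below. Otherwise there would be weakly convergent unit vectors
$u_j$ with $\mathsf{M}u_j\to0$; their weak limit would vanish by injectivity,
contradicting \eqref{eq:S}. So $\mathsf{M}$ is an isomorphism.

The operator $\mathbb{K}:=\mathsf{J}'(\mathsf{F}-\mathsf{C})$ is compact and
$\GG+\mathbb{K}=\mathsf{J}'\mathsf{M}$ is invertible, so $\GG$ is Fredholm of
index $0$. Let $\mathsf{R}:\HH\to\HH'$ be the linear Riesz isomorphism,
$\ip{\mathsf{R}v}{u}:=(u,\overline v)_\HH$, and put
$\mathbb{X}:=\mathsf{J}\mathsf{M}^{-1}\mathsf{R}$. By the symmetry of
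$\mathsf{M}$,
\[
  \big\langle(\GG+\mathbb{K})u,\mathbb{X}\overline u\big\rangle
  =\ip{\mathsf{M}u}{\mathsf{M}^{-1}\mathsf{R}\overline u}
  =\ip{\mathsf{R}\overline u}{u}=\|u\|_\HH^2.\qedhere
\]
\end{proof}

Well-posedness is now a matter of uniqueness. For completeness we recall the
known argument \cite{Hip03,SH,SHres}. As in \cite{SHres}, uniqueness for the
transmission problem itself is a hypothesis.

\begin{corollary}
Let the parameters be in the physical range, and suppose that the transmission
problem with zero data has only the trivial solution. Suppose also that
$\kappa^2$ is not resonant, meaning that no nonzero
$\bW\in\bX(\Delta,\Omega_s)$ satisfies $\mathsf{L}\bW=0$ and $\TD^-\bW=0$. Then
$\GG$ is an isomorphism.
\end{corollary}

\begin{proof}
Let $\GG u=0$. By \eqref{eq:key}, $\TD^-\bW_u=0$, so $\bW_u$ vanishes in
$\Omega_s$. Then \eqref{eq:jumps} gives $\TD^+\bW_u=\tr^-\vU$ and
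$\TN^+\bW_u=\vp$. The rest of \eqref{eq:key} is the weak form of
$P=-\dv(\epsilon\bU)$, of the equation in $\Omega_s$ and of the first two
transmission conditions. Layer potentials inherit the condition at infinity from
$\bG_\kappa$. Hence $(\bU,\bW_u|_{\Omega'})$ solves the transmission problem
with zero data, and $u=0$.
\end{proof}

\subsection{Weakly null sequences}\label{sec:sequences}

\begin{proof}[Proof of Proposition~\ref{prop:sequences}]
Let $u_j=(\vU_j,\vp_j)\wto0$ in $\HH$ and $\fg(u_j,\cdot)\to0$ in $\HH'$. Write
$\bW_j:=\bW_{u_j}$. By (P1), $\vW_j\wto0$ in $\VV(\Omega_s)$ and in
$\VV(\Omega_B)$.

\smallskip
\emph{1. The potential in the scatterer.}
Taking $\vV=0$ in \eqref{eq:key} shows that $\tr^-\vW_j=\TD^-\bW_j\to0$ in
$\HD$. By \eqref{eq:greenin}, $\fe_{\Omega_s}(\vW_j,\cdot)$ vanishes on
$\VV_0(\Omega_s)$. Lemma~\ref{lem:dirichlet} yields
\begin{equation}\label{eq:Wzero}
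  \vW_j\to0\quad\text{in }\VV(\Omega_s).
\end{equation}

\emph{2. The volume unknown.}
By the first relation in \eqref{eq:jumps}, the two pieces of
\[
  \vZ_j:=\begin{cases}\vU_j+\vW_j&\text{in }\Omega_s,\\
                       \vW_j&\text{in }\Omega_B\end{cases}
\]
have the same trace on $\Gamma$. Thus $\vZ_j\in\VV(B)$ and $\vZ_j\wto0$. By
(P3), $\tr\vZ_j\to0$ in $\HD(\partial B)$. The form
$\fa:=\fb+\fe_{\Omega_B}$ is admissible on $\VV(B)$. For $\vV\in\VV_0(B)$,
formulas \eqref{eq:greenout} and \eqref{eq:key} give
\begin{align*}
  \fa(\vZ_j,\vV)&=\fb(\vU_j+\vW_j,\vV)+\ip{\TN^+\bW_j}{\tr^-\vV}\\
  &=\fg\big(u_j,(\vV|_{\Omega_s},0)\big)+\fb(\vW_j,\vV).
\end{align*}
In view of \eqref{eq:Wzero}, $\fa(\vZ_j,\cdot)\to0$ in $\VV_0(B)'$.
Lemma~\ref{lem:dirichlet} now yields $\vZ_j\to0$ in $\VV(B)$. Hence
$\vU_j=\vZ_j-\vW_j\to0$ in $\VV(\Omega_s)$.

\smallskip
\emph{3. The boundary unknown.}
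The second relation in \eqref{eq:jumps}, combined with \eqref{eq:key} and
\eqref{eq:greenin}, shows that for all $\vV\in\VV(\Omega_s)$,
\[
  \ip{\vp_j}{\tr^-\vV}
  =\fg\big(u_j,(\vV,0)\big)-\fb(\vU_j,\vV)+\fe_{\Omega_s}(\vW_j,\vV).
\]
Each term on the right tends to zero in $\VV(\Omega_s)'$. Since $\tr^-$ has a
bounded right inverse, $\vp_j\to0$ in $\HN$.
\end{proof}

\subsection{Symmetry up to a compact term}\label{sec:symmetry}

\begin{proof}[Proof of Proposition~\ref{prop:symmetry}]
In \eqref{eq:key}, replace $\tr^-\vV$ and $\va$ by the jumps \eqref{eq:jumps} of
$\bW_v$:
\begin{align*}
  \fg(u,v)={}&\fb(\vU,\vV)
   -\ip{\TN^+\bW_u}{\TD^-\bW_v}-\ip{\TN^+\bW_v}{\TD^-\bW_u}\\
   &+\ip{\TN^+\bW_u}{\TD^+\bW_v}+\ip{\TN^-\bW_v}{\TD^-\bW_u}.
\end{align*}
The first line on the right is symmetric in $u$ and $v$. By
\eqref{eq:greenout} and \eqref{eq:greenin}, the second line equals
\[
  \fe_{\Omega_B}(\vW_u,\vW_v)-\fe_{\Omega_s}(\vW_v,\vW_u)
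  +\ip{\TN\bW_u}{\TD\bW_v}_{\partial B}.
\]
The two volume terms are symmetric. The last term defines $\mathsf{C}$, which is
compact by (P3).
\end{proof}

\section{Conclusion}

The generalized G{\aa}rding inequality for \eqref{eq:G} has been reduced to one
property of the mixed Dirichlet problem with $L^\infty$ coefficients. Of the
layer potentials we needed only continuity, the jump relations and smoothness
away from $\Gamma$. For this reason the frequency and the topology of the
scatterer play no role.

Like \cite[Thm.~5.6]{SH}, Theorem~\ref{thm:main} asserts the existence of
$\mathbb{X}$. Our $\mathbb{X}$ involves the inverse of $\mathsf{M}$, whereas the
one constructed in \cite{SH} is expressed through projections and liftings. A
formula of the latter kind remains the natural tool for proving discrete
inf-sup conditions, a question that neither paper treats.

\appendix
\section{Verification of (P1) and (P2)}\label{app}

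We check these known facts by the Newton potential method of \cite{Cos88,CH}.
Since $\tr^-$ has a bounded right inverse, it suffices to prove (P1) for
$u\mapsto\bW_u$, together with \eqref{eq:jumps}.

For every $\kappa$, including $0$, we have
$\kappa^2\tilde G_\kappa=G_\kappa-G_{\tilde\kappa}$ and
$G_\kappa+\dv\nabla\tilde G_\kappa=\eta^{-1}G_{\tilde\kappa}$. It follows that
$\eta\dv\bG_\kappa=\nabla G_{\tilde\kappa}$ and
$\mathsf{L}\bG_\kappa=\delta_0\id$.

Given $u\in\HH$, consider the bounded functional
$f(\vV):=\fe_{\Omega_s}(\vU,\vV)+\ip{\vp}{\tr^-\vV}$ on $\VV(\Omega_s)$. On test
functions in $\mathbb{R}^3$ it reads $f(\vV)=\ip{\bF}{\bV}+\ip{h}{Q}$, where
$\bF$, $\dv\bF$ and $h$ lie in $H^{-1}(\mathbb{R}^3)$ and are supported in
$\overline{\Omega}_s$. By interior elliptic regularity, convolution with
$\bG_\kappa$ or $G_{\tilde\kappa}$ maps such distributions continuously into
$H^1(B)$. Therefore
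\begin{align*}
  \bZ&:=\bG_\kappa*(\bF+\eta\nabla h)=\bG_\kappa*\bF+\nabla G_{\tilde\kappa}*h,\\
  S&:=-\eta\,(\dv\bZ+h)=G_{\tilde\kappa}*(\kappa^2h-\dv\bF)
\end{align*}
define a pair $\vZ=(\bZ,S)\in\VV(B)$ that depends continuously on $u$. From
$\mathsf{L}\bZ=\bF+\eta\nabla h$ and the definition of $S$, we get
$\fe_B(\vZ,\cdot)=f$ on $\VV_0(B)$.

For a test field $\bV$ and $Q=-\eta\dv\bV$, formula \eqref{eq:green} gives
\[
  \ip{\bF+\eta\nabla h}{\bV}=f(\vV)
  =\int_{\Omega_s}\bU\cdot\mathsf{L}\bV\dx-\ip{\TN\bV}{\tr^-\vU}
   +\ip{\vp}{\TD\bV}.
\]
Convolving this identity of distributions with $\bG_\kappa$ yields
$\bZ=\mathbf{1}_{\Omega_s}\bU+\bW_u$. So the pair
$\vec{\mathbf{Y}}:=\vZ-\mathbf{1}_{\Omega_s}\vU$ has first component $\bW_u$. It
satisfies $\tr^+\vec{\mathbf{Y}}-\tr^-\vec{\mathbf{Y}}=\tr^-\vU$ and
\[
  \fe_{\Omega_s}(\vec{\mathbf{Y}},\vV)+\fe_{\Omega_B}(\vec{\mathbf{Y}},\vV)
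  =\ip{\vp}{\tr^-\vV},\qquad\vV\in\VV_0(B).
\]
Test functions supported off $\Gamma$ show that the second component of
$\vec{\mathbf{Y}}$ is $-\eta\dv\bW_u$ and that $\mathsf{L}\bW_u=0$ on either
side. This proves (P1) and the first relation in \eqref{eq:jumps}. By
\eqref{eq:greenin} and \eqref{eq:greenout}, the left-hand side of the last
display equals $\ip{\TN^+\bW_u-\TN^-\bW_u}{\tr^-\vV}$, which proves the second.

\end{document}
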